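\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Chasing Well-Conditioned Functions in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online problem of chasing convex functions with condition number
$\kappa$ in $\R^d$, under Euclidean movement costs. The best known competitive
ratio that is independent of the number of requests is
$O(\min(\kappa^{1/3},d))$. We give an $O(\sqrt{d\log\kappa})$-competitive
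algorithm, and we prove a lower bound of
$\Omega(\min(\kappa^{1/3},\sqrt{d\log\kappa/\log d},\,d))$. This determines the
optimal ratio for all $d$ and $\kappa$, up to a factor $O(\sqrt{\log d})$. The
upper bound needs neither smoothness nor strong convexity: it is enough that
each function lie between two concentric quadratics of ratio $\kappa$. For this
larger class we also show that the optimal dimension-free ratio is
$\Theta(\sqrt\kappa)$. Finally, we show that chasing $T\ge d$ hyperplanes
requires ratio $\Omega(\min(d,\sqrt{d\log T/\log d}))$, which nearly matches the
known upper bound for convex body chasing at every such horizon.
\end{abstract}

\section{Introduction}

In \emph{convex function chasing} (CFC), also called smoothed online convex
optimization, a player controls a point in a closed convex set $K\subseteq\R^d$,
starting from $x_0\in K$. In round $t$ the player is shown a convex function
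$f_t:\R^d\to[0,\infty)$ and then chooses $x_t\in K$. Its cost over $T$ rounds is
\[
  \sum_{t=1}^T\Big(\|x_t-x_{t-1}\|+f_t(x_t)\Big),
\]
where $\|\cdot\|$ is the Euclidean norm. The two terms are the \emph{movement
cost} and the \emph{hit cost}. An algorithm is \emph{$R$-competitive} if its cost
is always at most $R\cdot\OPT$, where $\OPT$ is the least cost of a sequence
chosen with hindsight. For arbitrary convex functions the optimal ratio is
$\Theta(d)$~\cite{AGGT20,Sel20,Chr26}.

Argue, Gupta and Guruganesh~\cite{AGG20} showed that this dependence on $d$ can
be avoided when the functions have condition number at most $\kappa$. They proved
an upper bound of $O(\sqrt\kappa)$ and a lower bound of $\Omega(\kappa^{1/3})$. He,
Yang, Jiang and Zhang~\cite{HYJZ26} recently improved the upper bound to
$O(\kappa^{1/3})$. However, the lower bound uses $\kappa^{2/3}$ dimensions, so it
shows that $\kappa^{1/3}$ is optimal only for $\kappa=O(d^{3/2})$. Once
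$\kappa\ge d^3$, these results gain nothing over the bound for arbitrary convex
functions. This paper is about the true ratio as a function of both $d$ and
$\kappa$.

\paragraph{Well-Conditioned Functions.}
Our main result is that the dependence on $\kappa$ becomes logarithmic soon after
$\kappa$ passes $d^{3/2}$.

\begin{theorem}[Upper Bound: Well-Conditioned Functions]\label{thm:upper}
There is a deterministic algorithm for CFC on any closed convex $K\subseteq\R^d$
whose competitive ratio, on functions with condition number at most $\kappa$, is
at most
\[
  1+\min\big(12\sqrt{d\ln(50\kappa)},\;4d\big).
\]
The algorithm does not need to know $\kappa$ or $T$.
\end{theorem}

For example, at $\kappa=d^3$ the ratio drops from $O(d)$ to $O(\sqrt{d\log d})$, and
it stays $o(d)$ as long as $\kappa=2^{o(d)}$. The algorithm is Sellke's functional
Steiner point~\cite{Sel20}, averaged over a smaller ball. The new ingredient is a
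potential function that replaces the $\log T$ in its analysis by $\log\kappa$. The
logarithmic growth is necessary:

\begin{theorem}[Lower Bound: Well-Conditioned Functions]\label{thm:lower}
For all $d,\kappa\ge2$, every algorithm for chasing quadratics on $\R^d$ with
condition number at most $\kappa$ has competitive ratio
$\Omega\big(\min(\kappa^{1/3},\sqrt{d\log_d\kappa},\,d)\big)$.
\end{theorem}

Let $R(d,\kappa)$ be the optimal ratio. Theorem~1 of~\cite{HYJZ26} gives
$R(d,\kappa)\le\frac{32}{7}(1+\kappa^{1/3})$, also under constraints. Hence, with
absolute implied constants,
\begin{equation}\label{eq:picture}
  \min\Big(\kappa^{1/3},\sqrt{\tfrac{d\log\kappa}{\log d}},\,d\Big)
  \;\lesssim\;R(d,\kappa)\;\lesssim\;
  \min\Big(\kappa^{1/3},\sqrt{d\log\kappa},\,d\Big).
\end{equation}
The two sides match when $\kappa=O(d^{3/2})$ and when $\log\kappa=\Omega(d\log d)$.
In between they differ by a factor $O(\sqrt{\log d})$. For instance, if
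$\kappa=\exp(d^a)$ with fixed $0<a\le1$, the ratio is $d^{(1+a)/2}$ up to this
factor. We have not been able to remove the factor. We conjecture that the lower
bound is the truth.

\paragraph{Well-Centered Functions.}
Following~\cite{AGG20}, a convex function $f$ is
\emph{$(\kappa,\gamma)$-well-centered} if there are a point $c$ and a constant
$\alpha>0$ with
\begin{equation}\label{eq:centered}
  \tfrac\alpha2\|x-c\|^\gamma\le f(x)\le\tfrac{\kappa\alpha}2\|x-c\|^\gamma
  \qquad\text{for all }x\in\R^d.
\end{equation}
Such a function need not be smooth or strongly convex. For $\gamma=2$, the bound
given in~\cite{AGG20} for this class is $O(\kappa)$.

\begin{theorem}[Well-Centered Functions]\label{thm:centered}
For all $d,\kappa\ge2$, the optimal competitive ratio for CFC with
$(\kappa,2)$-well-centered functions in $\R^d$ is
\[
  O\big(\min(\sqrt\kappa,\sqrt{d\log\kappa},\,d)\big)
  \quad\text{and}\quad
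  \Omega\big(\min(\sqrt\kappa,\sqrt{d\log_d\kappa},\,d)\big).
\]
In particular, the optimal dimension-free ratio is $\Theta(\sqrt\kappa)$.
\end{theorem}

So the $O(\sqrt\kappa)$ bound of~\cite{AGG20} holds under this weaker hypothesis,
and there it is optimal.

\paragraph{Chasing Hyperplanes.}
Our lower bounds come from a construction for \emph{convex body chasing}, in which
each request is a convex set that the player must enter.

\begin{theorem}[Lower Bound: Hyperplanes]\label{thm:hyper}
For all $T\ge d\ge2$, every algorithm for chasing $T$ hyperplanes in $\R^d$ has
competitive ratio $\Omega\big(\min(d,\sqrt{d\log_dT})\big)$.
\end{theorem}

Thus the $O(\min(d,\sqrt{d\log T}))$ upper bound of~\cite{AGGT20,Sel20} is optimal
up to $O(\sqrt{\log d})$ at every horizon $T\ge d$. Taking $d=k+1$ gives the
corresponding statement for the $O(\min(k,\sqrt{k\log T}))$ bound of~\cite{AGG20}
for chasing $k$-dimensional affine subspaces.

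\subsection{Related Work}

Friedman and Linial~\cite{FL93} introduced convex body chasing and proved an
$\Omega(\sqrt d)$ lower bound. Steiner points were applied to nested requests
in~\cite{BKLLS20} and to general requests in~\cite{AGGT20,Sel20}. These papers
obtain their $\sqrt{d\log T}$ bounds from concentration on the sphere, which we
use in the same way. Lemma~\ref{lem:steiner} below is Sellke's argument in
discrete time. The quantity bounded in Lemma~\ref{lem:extended} is a form of the
\emph{extended cost} of Chrobak and Larmore~\cite{CL92}. Bounding extended costs
by a potential on tuples of points is a familiar method for work function
algorithms; see Sitters~\cite{Sit14}.

The dimension-free algorithms of~\cite{AGG20} build on moving towards the
minimizer~\cite{BGK15} and on Online Balanced Descent~\cite{CGW18}. Goel et
al.~\cite{GLSW19} combined the two kinds of step for squared movement costs.
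Clipped Proximal Descent~\cite{HYJZ26} does so for Euclidean costs, and our
algorithm in \S\ref{sec:pull} follows its design. Our contribution there is an
analysis that does not use smoothness.

Christianson~\cite{Chr26} proved the $\Omega(d)$ lower bound for convex bodies by
embedding a recursive construction of Bubeck, Coester and Rabani~\cite{BCR23},
with two coordinates per level. Our recursion has the same three-stage shape. It
also shares their idea that the offline player profits from the fluctuations of
random choices. The difference is that each of our $m$ levels uses about $d/m$
coordinates and adds $\Omega(\sqrt{d/m})$ to the ratio. This is what gives a
trade-off with the number of requests.

For nested bodies, a $\sqrt{\log d}$ gap like the one in~\eqref{eq:picture} was
recently closed by Chen, Liang and Wang~\cite{CLW26}. We do not know how to extend
their method to requests that are not nested.

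\subsection{Definitions and Notation}

We translate so that $x_0=0$, and write $\Pi_S$ for Euclidean projection onto a
closed convex set $S$. A function has \emph{condition number at most $\kappa$} if
it is $\alpha$-strongly convex and $\kappa\alpha$-smooth for some $\alpha>0$. The
value of $\alpha$ may change from round to round. Our algorithms use only the
following property.

\begin{definition}
Let $\Lambda\ge1$. A convex function $f:\R^d\to[0,\infty)$ is
\emph{$\Lambda$-round} with \emph{center} $c$ if
\[
  f(x)\le\Lambda f(y)\qquad\text{whenever }\|x-c\|\le5\|y-c\|.
\]
\end{definition}

A $(\kappa,\gamma)$-well-centered function is $5^\gamma\kappa$-round. If $f$ has
condition number at most $\kappa$, then $f-\min f$ satisfies~\eqref{eq:centered}
with $\gamma=2$. Adding a nonnegative constant preserves roundness, so $f$ is
$25\kappa$-round.

Our lower bounds take $K=\R^d$ and use a fixed distribution over request
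sequences. We prove them for deterministic algorithms. By conditioning on the
random bits, they also hold for randomized algorithms against an oblivious
adversary.

\section{Algorithms}

We give two algorithms for $\Lambda$-round functions. The one in
\S\ref{sec:steiner} is $O(\min(\sqrt{d\log(2\Lambda)},d))$-competitive, and the one
in \S\ref{sec:pull} is $O(\sqrt\Lambda)$-competitive. Taking $\Lambda=25\kappa$ gives
Theorem~\ref{thm:upper} and the upper bounds in Theorem~\ref{thm:centered}.

\subsection{Inner Steiner Point: \texorpdfstring{$O(\sqrt{d\log\kappa})$}{O(sqrt(d log kappa))}-Competitiveness}
\label{sec:steiner}

For a function $G$ on $K$, let $\widehat G(y):=\inf_{z\in K}\big(G(z)+\|y-z\|\big)$.
Define the \emph{work functions} on $K$ by
\[
  w_0(y):=\|y\|,\qquad w_t:=\widehat w_{t-1}+f_t .
\]
For $t\ge1$, $w_t(y)$ is the least cost of serving $f_1,\dots,f_t$ with last point
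$y$. In particular $\OPT=\min_Kw_T$. Let $B$ be the ball of radius $1/4$ about the
origin.

\begin{quote}
\textbf{The Inner Steiner Point Algorithm.} For $\theta\in B$, let $X_t(\theta)$
minimize $w_t(y)-\ip{\theta,y}$ over $y\in K$. Play $x_t:=\E\,X_t(\theta)$, where
$\theta$ is uniform in $B$.
\end{quote}

We check below that $X_t$ is bounded and almost everywhere unique. So $x_t$ is
well defined, and it lies in $K$ by convexity.

\subsubsection{The Analysis}

\begin{theorem}\label{thm:steiner}
If every $f_t$ is $\Lambda$-round, the algorithm has total hit cost at most $\OPT$
and total movement at most $\min\big(12\sqrt{d\ln(2\Lambda)},\,4d\big)\cdot\OPT$.
\end{theorem}

Call $G:K\to\R$ \emph{admissible} if it is continuous and $G(y)\ge\|y\|$ on $K$. By
induction, $\widehat w_{t-1}+sf_t$ is admissible for every $t\ge1$ and $s\ge0$. For
admissible $G$ and $\|\theta\|<1$, define
\begin{align}
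  U[G](\theta)&:=\min_{y\in K}\big(G(y)-\ip{\theta,y}\big),\label{eq:U}\\
  \Phi[G]&:=\min_{y,y'\in K}\big(G(y)+G(y')-\tfrac34\|y-y'\|\big).\label{eq:Phi}
\end{align}
Both objectives are coercive, so the minima are attained. Moreover,
\begin{equation}\label{eq:envelope}
  U[\widehat G]=U[G]\qquad\text{and}\qquad\Phi[\widehat G]=\Phi[G].
\end{equation}
Indeed, $\widehat G\le G$ gives one direction. For the other, the terms subtracted
in~\eqref{eq:U} and~\eqref{eq:Phi} are $1$-Lipschitz in each variable, so moving
from $z$ to $y$ gains at most the $\|y-z\|$ that it costs.

Write $U_t:=U[w_t]$, $\Phi_t:=\Phi[w_t]$ and $h_t:=U_t-U_{t-1}$. Then $U_0\equiv0$,
$\Phi_0=0$ and $\Phi_T\le2\,\OPT$. If $y^*$ minimizes $w_T$, then
$U_T(\theta)\le\OPT-\ip{\theta,y^*}$. Hence
\begin{equation}\label{eq:mean}
  \sum_{t}\E\,h_t(\theta)\le\OPT
  \qquad\text{for every mean-zero random }\theta\in B.
\end{equation}

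The function $U_t$ is concave and finite on the open unit ball. It is therefore
Lipschitz on $B$ and differentiable almost everywhere. For any minimizer
$X_t(\theta)$, the vector $-X_t(\theta)$ is a supergradient of $U_t$ at $\theta$. So
$X_t$ is bounded on $B$ and equals $-\nabla U_t$ almost everywhere.

\begin{lemma}[after Sellke~\cite{Sel20}]\label{lem:steiner}
We have $h_t\ge0$ on $B$. With $\theta$ uniform in $B$ and $\omega$ uniform on the
unit sphere,
\[
  f_t(x_t)\le\E\,h_t(\theta)\qquad\text{and}\qquad
  x_t-x_{t-1}=-4d\;\E\big[h_t(\omega/4)\,\omega\big].
\]
\end{lemma}
\begin{proof}
Let $X=X_t(\theta)$. By~\eqref{eq:envelope},
\[
  U_t(\theta)=f_t(X)+\widehat w_{t-1}(X)-\ip{\theta,X}\ge f_t(X)+U_{t-1}(\theta).
\]
So $h_t(\theta)\ge f_t(X_t(\theta))\ge0$, and Jensen's inequality bounds the hit
cost. Next, $x_t-x_{t-1}=-\E\,\nabla h_t(\theta)$, including for $t=1$. Apply the
divergence theorem, noting that the surface area of $B$ is $4d$ times its volume.
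\end{proof}

By Lemma~\ref{lem:steiner}, the algorithm moves much more than
$\sqrt d\cdot\E h_t(\omega/4)$ only if $h_t$ is concentrated on a small part of the
sphere. We limit such concentration by bounding $\sum_t\max_Bh_t$. The key fact is
that the pair attaining $\Phi[G]$ reaches, from any vantage point, a constant
fraction as far as every minimizer in~\eqref{eq:U}.

\begin{lemma}[Two-Point Lemma]\label{lem:pair}
Let $G$ be admissible and $\theta\in B$. Let $X$ attain~\eqref{eq:U} and let $(Y,Y')$
attain~\eqref{eq:Phi}. Then for every $c\in\R^d$,
\[
  \|X-c\|\le5\max\big(\|Y-c\|,\|Y'-c\|\big).
\]
\end{lemma}
\begin{proof}
Comparing $X$ with $Y$ in~\eqref{eq:U}, and $(Y,Y')$ with $(X,Y')$ in~\eqref{eq:Phi},
gives
\[
  G(X)-G(Y)\le\tfrac14\|X-Y\|,\qquad
  G(Y)-G(X)\le\tfrac34\big(\|Y-Y'\|-\|X-Y'\|\big).
\]
Adding them yields $3\|X-Y'\|\le3\|Y-Y'\|+\|X-Y\|$. Put $r=\|X-c\|$ and
$D=\max(\|Y-c\|,\|Y'-c\|)$. The triangle inequality gives $3(r-D)\le6D+(r+D)$, that
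is, $r\le5D$.
\end{proof}

\begin{lemma}\label{lem:extended}
If $f_t$ is $\Lambda$-round, then $\max_Bh_t\le\Lambda(\Phi_t-\Phi_{t-1})$.
\end{lemma}
\begin{proof}
Fix $\theta\in B$. We add $f_t$ gradually. For $s\in[0,1]$ put
\[
  G_s=\widehat w_{t-1}+sf_t,\qquad u(s)=U[G_s](\theta),\qquad\phi(s)=\Phi[G_s],
\]
and let $Z_s$ and $(Y_s,Y_s')$ attain these two minima. By~\eqref{eq:envelope},
$h_t(\theta)=u(1)-u(0)$ and $\Phi_t-\Phi_{t-1}=\phi(1)-\phi(0)$. Applying
Lemma~\ref{lem:pair} with $c$ a center of $f_t$ gives
\[
  f_t(Z_s)\le\Lambda\big(f_t(Y_s)+f_t(Y_s')\big).
\]
Let $\delta=1/N$ and $s\in\{\delta,2\delta,\dots,1-\delta\}$. Use $Z_s$ as a candidate
for $u(s+\delta)$, and $(Y_s,Y_s')$ as a candidate for $\phi(s-\delta)$. This gives
\[
  u(s+\delta)-u(s)\le\delta f_t(Z_s)
  \le\Lambda\delta\big(f_t(Y_s)+f_t(Y_s')\big)
  \le\Lambda\big(\phi(s)-\phi(s-\delta)\big).
\]
Also $u(\delta)-u(0)\le\delta f_t(Z_0)$, and $\phi$ is nondecreasing. Summing over
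$s$,
\[
  u(1)-u(0)\le\delta f_t(Z_0)+\Lambda\big(\phi(1)-\phi(0)\big).
\]
Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Lemma~\ref{lem:steiner} and~\eqref{eq:mean} bound the total hit cost by $\OPT$ and
the total movement by $4d\cdot\OPT$.

For the other bound, recall that $\Pr[\ip{v,\omega}>s]\le e^{-ds^2/2}$ for every unit
vector $v$ and every $s\ge0$~\cite[Lemma~2.2]{Bal97}. So for $\tau\ge0$,
\[
  \E\big(\ip{v,\omega}-\tau\big)_+\le\int_\tau^\infty e^{-ds^2/2}\,ds
  \le e^{-d\tau^2/2}\sqrt{\pi/(2d)}.
\]
Take $v$ in the direction of $x_{t-1}-x_t$. Since $h_t\ge0$,
Lemma~\ref{lem:steiner} gives
\[
  \|x_t-x_{t-1}\|=4d\,\E\big[h_t(\omega/4)\ip{v,\omega}\big]
  \le4d\Big(\tau\,\E h_t(\omega/4)+e^{-d\tau^2/2}\sqrt{\pi/(2d)}\,\max_Bh_t\Big).
\]
By Lemma~\ref{lem:extended}, $\sum_t\max_Bh_t\le\Lambda\Phi_T\le2\Lambda\,\OPT$. Choose
$\tau=\sqrt{2\ln(2\Lambda)/d}$ and sum over $t$, using~\eqref{eq:mean}. The total
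movement is at most
\[
  4\sqrt d\,\Big(\sqrt{2\ln(2\Lambda)}+\sqrt{\pi/2}\Big)\OPT
  \le12\sqrt{d\ln(2\Lambda)}\cdot\OPT.\qedhere
\]
\end{proof}

\subsection{Project and Pull: \texorpdfstring{$O(\sqrt\kappa)$}{O(sqrt kappa)}-Competitiveness Without Smoothness}
\label{sec:pull}

The second algorithm takes a balanced step and then a much shorter step towards
the center, as in~\cite{HYJZ26}. Put $\eps:=1/(4\sqrt\Lambda)$. Within a round, write
$x=x_{t-1}$ and $f=f_t$, and let $c$ be a center of $f$.

\begin{quote}
\textbf{The Project and Pull Algorithm.} Set
\[
  \ell:=\min_{z\in K}\max\big(f(z),\|z-x\|\big),\qquad
  S:=\{z\in K: f(z)\le\ell\},\qquad p:=\Pi_S(x).
\]
Let $p'$ be the point of the segment $[p,c]$ at distance $\min(\eps\ell,\|p-c\|)$
from $p$. Play $x_t:=\Pi_S(p')$.
\end{quote}

We have $\|p-x\|\le\ell$ and $\|x_t-p\|\le\|p'-p\|\le\eps\ell$. So the algorithm moves at
most $\frac54\ell$, and its cost in the round is at most $3\ell$.

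\subsubsection{The Analysis}

\begin{theorem}\label{thm:pull}
Project and Pull is $32\sqrt\Lambda$-competitive for $\Lambda$-round functions.
\end{theorem}

The main step is that the algorithm approaches every point whose hit cost is much
smaller than $\ell$.

\begin{lemma}\label{lem:progress}
If $y\in K$ and $f(y)<\eps\ell$, then $\|x_t-y\|\le\|x-y\|-\frac35\eps\ell$.
\end{lemma}
\begin{proof}
First, $\|p-x\|=\ell$. Otherwise a short step from $p$ towards $y$ would give $z\in K$
with $\max(f(z),\|z-x\|)<\ell$.

Put $D=\|p-y\|$, $r=\|y-c\|$ and $\delta=12\eps r$. By roundness, $f\le\Lambda f(y)$ on the
ball of radius $4r$ about $y$. Shrink this ball towards $y$ by the factor $3\eps$.
Convexity shows that on the ball of radius $\delta$ about $y$,
\[
  f\le(1+3\eps\Lambda)f(y)\le(\eps+3\eps^2\Lambda)\,\ell\le\ell .
\]
In particular, $y':=y+\delta(x-p)/\ell$ has $f(y')\le\ell$. Consider
\[
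  z:=\frac{\ell y+\delta x}{\ell+\delta}=\frac{\ell y'+\delta p}{\ell+\delta}.
\]
The first expression shows $z\in K$ and the second shows $f(z)\le\ell$. So $z\in S$,
and therefore $\ip{x-p,z-p}\le0$. This rearranges to $\ip{x-p,p-y}\ge\delta\ell$, which
gives
\begin{equation}\label{eq:progress}
  \|x-y\|^2\ge D^2+\ell^2+2\delta\ell .
\end{equation}
Since $y\in S$, we have $\|x_t-y\|\le\|p'-y\|\le D+\eps\ell$.

\medskip\textbf{Case I:} $D\le\ell$. By~\eqref{eq:progress} and $\eps\le\frac14$, we have
$\|x-y\|-D\ge(\sqrt2-1)\ell\ge\frac85\eps\ell$. The claim follows.

\medskip\textbf{Case II:} $\ell<D\le4r$. Here $\|x-y\|+D\le3D$ and $\delta\ge3\eps D$.
So~\eqref{eq:progress} gives $\|x-y\|-D\ge2\delta\ell/(3D)\ge2\eps\ell$, and the claim
follows again.

\medskip\textbf{Case III:} $D>\max(\ell,4r)$. Now $\|p-c\|\ge\frac34D\ge\eps\ell$. Hence
$p'=(1-\eta)p+\eta c$ with $\eta=\eps\ell/\|p-c\|\ge\eps\ell/(D+r)$, and
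\[
  \|p'-y\|\le D-\eta(D-r)\le D-\eps\ell\,\frac{D-r}{D+r}\le D-\tfrac35\eps\ell .
\]
Since $D\le\|x-y\|$, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pull}]
Let $C=5/\eps=20\sqrt\Lambda$. We claim that for every $y\in K$,
\begin{equation}\label{eq:amortized}
  3\ell+C\big(\|x_t-y\|-\|x-y\|\big)\le32\sqrt\Lambda\,f(y).
\end{equation}
If $f(y)<\eps\ell$, the left side is at most $0$ by Lemma~\ref{lem:progress}. If
$\eps\ell\le f(y)\le\ell$, then $y\in S$, so neither projection increases the distance
to $y$. The left side is then at most $3\ell+C\eps\ell=8\ell\le8f(y)/\eps$. If
$f(y)>\ell$, it is at most $(3+\frac54C)\ell\le28\sqrt\Lambda\,f(y)$.

Apply~\eqref{eq:amortized} to the optimal points $y=y_t$, with the potential
$C\|x_t-y_t\|$. This potential is nonnegative and starts at $0$. The optimum's own
move raises it by at most $C\|y_t-y_{t-1}\|$. Summing over $t$ proves the theorem.
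\end{proof}

\section{Chasing Hyperplanes}\label{sec:hyper}

This section proves Theorem~\ref{thm:hyper}. All requests have the form
$H_t=\{x:\ip{g_t,x}=1\}$. We make the future normals hard to predict, which makes
the online player pay, while keeping a short offline path through the $H_t$.

\begin{definition}
A \emph{$(T,A,L)$-ensemble} in $\R^n$ is a random sequence $g_1,\dots,g_T\in\R^n$,
with finitely many outcomes, that has the following two properties.
\begin{enumerate}
\item[(i)] We have $\E\sum_tg_t=0$, and the vectors
  $\lambda_t:=\E\big[\sum_{s\ge t}g_s\mid g_1,\dots,g_t\big]$ always satisfy
  $\|\lambda_t\|\le A$.
\item[(ii)] For each outcome there is a closed polygonal path
  $0,y_1,\dots,y_T,0$ with $y_t\in H_t$, and its length $\ell$ satisfies
  $\E\,\ell^2\le L^2$.
\end{enumerate}
The \emph{value} of the ensemble is $\rho:=T/(AL)$.
\end{definition}

An ensemble in $\R^n$ is also one in any higher dimension, and its value can be
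lowered by raising $L$.

\begin{lemma}\label{lem:online}
If $x_0=0$ and each $x_t$ is a function of $g_1,\dots,g_t$, then
\[
  \E\sum_t\ip{g_t,x_t}\le A\cdot\E\sum_t\|x_t-x_{t-1}\|.
\]
\end{lemma}
\begin{proof}
Summation by parts gives $\sum_t\ip{g_t,x_t}=\sum_t\ip{\sum_{s\ge t}g_s,\,x_t-x_{t-1}}$.
The $t$-th term on the right has expectation $\E\ip{\lambda_t,x_t-x_{t-1}}$. Now
use~(i).
\end{proof}

So an algorithm that plays $x_t\in H_t$ pays at least $T/A$ in expectation, while
$\E\,\OPT\le L$. Its competitive ratio is therefore at least $\rho$.

Our \emph{base ensemble} in $\R^k$ is a version of the example of~\cite{FL93}. Take
$g_t=\sigma_te_t$ for $t=1,\dots,k$, with independent uniform signs $\sigma_t$, and take
every $y_t$ equal to $\sum_i\sigma_ie_i$. This is a $(k,1,2\sqrt k)$-ensemble, of value
$\sqrt k/2$. The next lemma adds $\Omega(\sqrt k)$ to the value using $k$ more
coordinates.

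\begin{lemma}[Boosting Lemma]\label{lem:boost}
Suppose $\R^n$ has an ensemble with $T$ requests and value $\rho$. Let $k$ and $q$ be
positive integers with $q\ge20\rho/\sqrt k$. Then $\R^{n+k}$ has an ensemble with
$3kq^2T$ requests and value at least $\big(1+\frac1{24q}\big)\rho$.
\end{lemma}
\begin{proof}
Let the given ensemble have parameters $(T,A,L)$. Put
\[
  N=kq^2\qquad\text{and}\qquad b=\frac{A}{T\sqrt{24q}}.
\]
The new sequence, in $\R^n\times\R^k$, has three stages of $N$ blocks each. Every
block uses an independent copy $g_1,\dots,g_T$ of the given ensemble.
\begin{itemize}
\item In a block of the first or third stage, the normals are $(g_t,0)$.
\item The blocks of the second stage are indexed by pairs $(i,j)\in[k]\times[q^2]$,
  in a fixed order. Block $(i,j)$ draws a fresh uniform sign $\sigma_{ij}$, and its
  normals are $(g_t,\,b\sigma_{ij}e_i)$.
\end{itemize}

\emph{Property (i).} The sum of the normals of a block has mean zero and is
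independent of earlier blocks. So only the current block contributes to the
conditional expectation. At step $t$ of a block, this expectation is $(\lambda_t,0)$
or $(\lambda_t,\,(T-t+1)b\sigma_{ij}e_i)$. Its norm is at most
\[
  \sqrt{A^2+b^2T^2}\le A\Big(1+\frac1{48q}\Big)=:A'.
\]

\emph{Property (ii).} Let $\xi_i\in\{\pm1\}$ be a majority sign of
$\sigma_{i1},\dots,\sigma_{iq^2}$, and put $z=\xi/b\in\R^k$. The offline path moves its
last $k$ coordinates to $z$ in the first stage, keeps them there in the second,
and brings them back in the third. We bound the root mean square of its length in
each stage.

In the first stage, the first $n$ coordinates follow the $N$ closed paths of the
blocks. Their total length $S$ satisfies $\E S^2\le N^2L^2$. Meanwhile the last $k$
coordinates move along the segment from $0$ to $z$, in proportion to the length
traversed so far. This is feasible because these requests ignore the last $k$
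coordinates. The stage has length $\sqrt{S^2+k/b^2}$, whose root mean square is at
most
\[
  \sqrt{N^2L^2+k/b^2}\le NL+\frac{k}{2b^2NL}.
\]
The third stage is symmetric.

In block $(i,j)$ of the second stage, put $s_{ij}=1-\sigma_{ij}\xi_i\in\{0,2\}$. Start at
$(0,z)$, visit the points $(s_{ij}y_t,\,z)$, and return to $(0,z)$. These points are
feasible, since
\[
  \ip{g_t,s_{ij}y_t}+\ip{b\sigma_{ij}e_i,z}=s_{ij}+\sigma_{ij}\xi_i=1 .
\]
The copies are independent of the signs. So by Minkowski's inequality, conditional
on the signs, the root mean square length of this stage is at most
\[
  L\sum_{i,j}s_{ij}=NL(1-\beta),\qquad\text{where }
  \beta:=\frac1N\sum_i\Big|\sum_j\sigma_{ij}\Big|\in[0,1].
\]
A sum $Z$ of $q^2$ independent signs has $\E Z^2=q^2$ and $\E Z^4\le3q^4$. H\"older's
inequality gives $\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge q/2$, so $\E\beta\ge1/(2q)$.
Since $(1-\beta)^2\le1-\beta$, the unconditional root mean square is at most
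$NL\sqrt{1-\frac1{2q}}\le NL\big(1-\frac1{4q}\big)$.

Deleting the intermediate points between blocks only shortens the path. Adding the
three stages, its root mean square length is at most
\[
  3NL\Big(1-\frac1{12q}+\frac{k}{3b^2N^2L^2}\Big)
  =3NL\Big(1-\frac1{12q}+\frac{8\rho^2}{kq^3}\Big)
  \le3NL\Big(1-\frac1{16q}\Big)=:L'.
\]
The inequality uses $8\rho^2/(kq^3)\le1/(50q)$, which follows from the hypothesis on
$q$. Finally $A'L'\le3NAL\big(1-\frac1{24q}\big)$, so the new value $3NT/(A'L')$ is at
least $\big(1+\frac1{24q}\big)\rho$.
\end{proof}

\begin{proposition}\label{prop:ensemble}
For integers $d\ge2$ and $1\le m\le d$, there is an ensemble in $\R^d$ with at most
$d^{11m}$ requests and value at least $\max\big(\frac12,\frac1{750}\sqrt{dm}\big)$.
\end{proposition}
\begin{proof}
Let $k=\lfloor d/m\rfloor\ge d/(2m)$ and $r_j=\frac12+\frac{j-1}{528}$. For $j=1,\dots,m$ we
construct an ensemble in $\R^{jk}$ of value $r_j\sqrt k$. For $j=1$ take the base
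ensemble.

To pass from $j$ to $j+1$, apply Lemma~\ref{lem:boost} with $q=\lceil20r_j\rceil$. Since
$r_j\ge\frac12$, we have $q\le22r_j$, so the value grows by at least $\sqrt k/528$. Also
$q\le10j$, so the number of requests grows by a factor of at most
$300kj^2\le300d^2\le d^{11}$.

The last ensemble has at most $k\,d^{11(m-1)}\le d^{11m}$ requests. Its value is at
least $\frac12$, and at least $m\sqrt k/528\ge\sqrt{dm}/750$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
If $T<d^{11}$, use the base ensemble with $k=d$. Otherwise use
Proposition~\ref{prop:ensemble} with $m=\min(d,\lfloor\frac1{11}\log_dT\rfloor)$. In both
cases, repeat the last request until there are $T$ of them, and apply
Lemma~\ref{lem:online}.
\end{proof}

{\small
\begin{thebibliography}{BKL$^+$20}

\bibitem[AGG20]{AGG20} C.~J. Argue, A.~Gupta, and G.~Guruganesh.
Dimension-free bounds for chasing convex functions. \emph{COLT}, 2020.
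arXiv:2005.14058.

\bibitem[AGGT20]{AGGT20} C.~J. Argue, A.~Gupta, G.~Guruganesh, and Z.~Tang.
Chasing convex bodies with linear competitive ratio. \emph{SODA}, 2020.
arXiv:1905.11877.

\bibitem[Bal97]{Bal97} K.~Ball. An elementary introduction to modern convex
geometry. In \emph{Flavors of Geometry}, MSRI Publications 31, 1997.

\bibitem[BCR23]{BCR23} S.~Bubeck, C.~Coester, and Y.~Rabani. The randomized
$k$-server conjecture is false! \emph{STOC}, 2023.

\bibitem[BGK$^+$15]{BGK15} N.~Bansal, A.~Gupta, R.~Krishnaswamy, K.~Pruhs,
K.~Schewior, and C.~Stein. A 2-competitive algorithm for online convex
optimization with switching costs. \emph{APPROX}, 2015.

\bibitem[BKL$^+$20]{BKLLS20} S.~Bubeck, B.~Klartag, Y.~T. Lee, Y.~Li, and
M.~Sellke. Chasing nested convex bodies nearly optimally. \emph{SODA}, 2020.

\bibitem[CGW18]{CGW18} N.~Chen, G.~Goel, and A.~Wierman. Smoothed online convex
optimization in high dimensions via online balanced descent. \emph{COLT}, 2018.

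\bibitem[Chr26]{Chr26} N.~Christianson. A linear lower bound for convex body
chasing in every norm. arXiv:2610.32670, 2026.

\bibitem[CL92]{CL92} M.~Chrobak and L.~L. Larmore. The server problem and on-line
games. In \emph{On-Line Algorithms}, DIMACS Series 7, 1992.

\bibitem[CLW26]{CLW26} Z.~Chen, Y.~Liang, and X.~Wang. Chasing nested convex
bodies optimally. arXiv:2612.21049, 2026.

\bibitem[FL93]{FL93} J.~Friedman and N.~Linial. On convex body chasing.
\emph{Discrete \& Computational Geometry}, 9:293--321, 1993.

\bibitem[GLSW19]{GLSW19} G.~Goel, Y.~Lin, H.~Sun, and A.~Wierman. Beyond online
balanced descent: an optimal algorithm for smoothed online optimization.
\emph{NeurIPS}, 2019.

\bibitem[HYJZ26]{HYJZ26} L.~He, S.~Yang, W.~Jiang, and L.~Zhang. Optimal
competitive ratios for chasing convex functions with quadratic growth.
arXiv:2611.08078, 2026.

\bibitem[Sel20]{Sel20} M.~Sellke. Chasing convex bodies optimally. \emph{SODA},
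2020. arXiv:1905.11968.

\bibitem[Sit14]{Sit14} R.~Sitters. The generalized work function algorithm is
competitive for the generalized 2-server problem. \emph{SIAM Journal on
Computing}, 43(1), 2014. arXiv:1110.6600.

\end{thebibliography}}

\appendix

\section{Lower Bounds for Functions}

We now prove Theorem~\ref{thm:lower} and the lower bound in
Theorem~\ref{thm:centered}. As in~\cite{AGG20}, we replace each hard constraint by a
penalty and add a weak isotropic quadratic.

\begin{lemma}\label{lem:soften}
Suppose $\R^d$ has an ensemble with $T$ requests and value $\rho$. Then every
algorithm has competitive ratio
\begin{enumerate}
\item[(a)] at least $\frac38\rho$ on quadratics with minimum $0$ and condition number
  at most $1+T^2/\rho$;
\item[(b)] at least $\frac49\rho$ on $(1+T/2,\,2)$-well-centered functions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the parameters be $(T,A,L)$. With $\lambda_{T+1}=0$ we have
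$g_t=\lambda_t-\E[\lambda_{t+1}\mid g_1,\dots,g_t]$, so $\|g_t\|\le2A$. Let
$p_t=g_t/\|g_t\|^2$ be the point of $H_t$ nearest the origin. The offline path is
closed and passes through the origin, so $\|y_t-p_t\|\le\|y_t\|\le\ell/2$.

(a) Take
\[
  f_t(x)=\frac1A\big(\ip{g_t,x}-1\big)^2+\frac4{TL}\|x-p_t\|^2 .
\]
Its minimum is $0$, and its condition number is at most
$1+\|g_t\|^2TL/(4A)\le1+ATL=1+T^2/\rho$. Since $(u-1)^2\ge\frac34-u$ for all real $u$,
Lemma~\ref{lem:online} shows that the algorithm pays at least $3T/(4A)$ in
expectation. The offline path pays at most $\ell+\ell^2/L$, whose expectation is at
most $2L$.

(b) Put $c_t=p_t+Lg_t/\|g_t\|$ and take
\[
  f_t(x)=\frac1A\big(1-\ip{g_t,x}\big)_++\frac1{TL}\|x-c_t\|^2 .
\]
We have $1-\ip{g_t,x}\le\|g_t\|\big(\|x-c_t\|-L\big)\le\|g_t\|\,\|x-c_t\|^2/(4L)$. So the
first term of $f_t$ is at most $T/2$ times the second, and $f_t$ is
$(1+T/2,\,2)$-well-centered. By Lemma~\ref{lem:online}, the algorithm pays at least
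$T/A$ in expectation. Since $\|y_t-c_t\|^2=\|y_t-p_t\|^2+L^2$, the offline path pays at
most $\ell+\ell^2/(4L)+L$, whose expectation is at most $\frac94L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:centered}]
Suppose first that $\kappa\ge d^{24}$. Use Proposition~\ref{prop:ensemble} with
$m=\min(d,\lfloor\frac1{24}\log_d\kappa\rfloor)$. Then
\[
  1+T^2/\rho\le1+2d^{22m}\le d^{24m}\le\kappa .
\]
So Lemma~\ref{lem:soften}(a) gives a ratio of
$\Omega(\sqrt{dm})=\Omega(\min(d,\sqrt{d\log_d\kappa}))$. These quadratics are also
$(\kappa,2)$-well-centered, so this covers both theorems.

Now suppose $\kappa<d^{24}$, so that $\sqrt{d\log_d\kappa}=O(\sqrt d)$. We may assume
$\kappa\ge3$, since the ratio is always at least $1$. Use the base ensemble in $k\le d$
coordinates.

For Theorem~\ref{thm:lower}, take $k=\min(d,\lfloor(\kappa/3)^{2/3}\rfloor)$. Then
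$1+T^2/\rho=1+2k^{3/2}\le\kappa$, and Lemma~\ref{lem:soften}(a) gives
$\Omega(\min(\kappa^{1/3},\sqrt d))$.

For Theorem~\ref{thm:centered}, take $k=\min(d,\lfloor\kappa\rfloor)$. Then
$1+T/2\le\kappa$, and Lemma~\ref{lem:soften}(b) gives $\Omega(\min(\sqrt\kappa,\sqrt d))$.
\end{proof}

\end{document}
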